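\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}
\newcommand{\case}[1]{\smallskip\noindent{\bf Case #1.}}

\begin{document}
\title{The Petersen graph minus a vertex in $3$-critical graphs\\ and in graphs with no $4$-flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P^*$ be the Petersen graph with one vertex deleted. Chen and Shan conjectured that every edge-chromatic $3$-critical graph with no overfull subgraph has a $P^*$ minor, and observed that this would imply Gr\"otzsch's conjecture on subcubic planar graphs. We prove that the two conjectures are equivalent. This follows from a theorem with no restriction on degrees: if $G$ is a minor-minimal bridgeless graph with no nowhere-zero $4$-flow and $v$ is any vertex, then $G-v$ is planar or contains a subdivision of $P^*$. Consequently, Gr\"otzsch's conjecture also implies Tutte's $4$-flow conjecture for all graphs $G$ in which some $G-v$ has no $P^*$ minor. These reductions are unconditional; Gr\"otzsch's conjecture itself is not proved here.
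\end{abstract}

\section{Introduction}

All graphs are finite. Loops and parallel edges are allowed unless a graph is called simple. A graph is \emph{subcubic} if its maximum degree is at most $3$. By Vizing's theorem~\cite{Vizing}, the chromatic index $\chi'(G)$ of a simple graph $G$ of maximum degree $3$ is $3$ or $4$. Such a graph is \emph{$3$-critical} if it is connected, $\chi'(G)=4$, and $\chi'(G-e)=3$ for every edge $e$. A subgraph $F$ is \emph{overfull} if $|E(F)|>3\lfloor |V(F)|/2\rfloor$. An overfull subgraph rules out a $3$-edge-coloring by counting alone, and so a $3$-critical graph is called \emph{nontrivial} if it has none. The smallest nontrivial $3$-critical graph is $P^*$, the Petersen graph with one vertex deleted. Equivalently, $P^*$ is obtained from $K_{3,3}$ by subdividing once each edge of a perfect matching.

For planar graphs, counting should be the only obstacle. The following strengthening of the Four-Color Theorem was attributed to Gr\"otzsch by Seymour~\cite{Seymour}.

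\begin{CON}[Gr\"otzsch]\label{grotzsch}
Every $2$-connected subcubic planar simple graph is $3$-edge-colorable, unless it has exactly one vertex of degree $2$.
\end{CON}

Chen and Shan~\cite{CS} proposed that $P^*$ is present in every other obstacle. They checked this by computer for all orders up to $24$, and pointed out that it implies Conjecture~\ref{grotzsch}.

\begin{CON}[Chen and Shan]\label{chenshan}
Every nontrivial $3$-critical graph has a $P^*$ minor.
\end{CON}

Join a new vertex $v$ to all vertices of degree $2$ in a subcubic graph of minimum degree at least $2$. The $3$-edge-colorings of the old graph then correspond to the nowhere-zero $\mathbb Z_2^2$-flows of the new one. Hence both conjectures are consequences of Tutte's $4$-flow conjecture~\cite{Tutte66}, which asserts that every bridgeless graph with no Petersen minor has a nowhere-zero $4$-flow. The cubic case of Tutte's conjecture was reduced by Robertson, Seymour and Thomas~\cite{RST} to doublecross graphs, settled in~\cite{ESST}, and apex graphs, settled in a recent preprint of Inoue et al.\ (see~\cite{CS}). It does not suffice for Conjecture~\ref{chenshan}, since $v$ may have large degree.

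The closest earlier result for arbitrary degrees is due to Thomas and Thomson~\cite{TT}. Extending a theorem of Kilakos and Shepherd~\cite{KS} on cubic graphs, they showed that a bridgeless graph with no nowhere-zero $4$-flow has the Petersen graph minus an edge as a minor. In particular it has a $P^*$ minor, but their theorem does not keep this minor away from a given vertex $v$, which is what Conjecture~\ref{chenshan} requires.

Call a graph an \emph{obstruction} if it is bridgeless and has no nowhere-zero $4$-flow, while each of its bridgeless proper minors has one. Tutte's conjecture says that the Petersen graph is the only obstruction. Our main result is the following.

\begin{THM}\label{main}
Let $G$ be an obstruction and $v\in V(G)$. Then $G-v$ is planar or contains a subdivision of $P^*$.
\end{THM}

\begin{THM}\label{equiv}
The following statements are equivalent.
\begin{enumerate}[(a)]
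\item Conjecture~\ref{grotzsch} holds.
\item Conjecture~\ref{chenshan} holds.
\item Every bridgeless graph $G$ with a vertex $v$ such that $G-v$ has no $P^*$ minor has a nowhere-zero $4$-flow.
\end{enumerate}
\end{THM}

The Petersen graph shows that $P^*$ cannot be replaced in (c) by any graph that is not a minor of $P^*$. The class of graphs in (c) properly contains the apex graphs, and it is the largest class for which Petersen minors are excluded by forbidding a single minor in $G-v$.

Conjecture~\ref{grotzsch} is one of the two extensions of the Four-Color Theorem that are the subject of the recent preprint~\cite{Two}. We have not checked that preprint, and no proof below uses it. What is proved here is that any proof of Conjecture~\ref{grotzsch} settles Conjecture~\ref{chenshan} and statement (c) as well.

\section{Preliminaries}

We first set up flows and Kempe changes and record the basic properties of obstructions. We then state the two lemmas from which Theorem~\ref{main} follows.

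\subsection{Flows and Kempe changes}

Let $\Gamma=\mathbb Z_2^2$. A \emph{labeling} of a graph $J$ is a map $\varphi:E(J)\to\Gamma\setminus\{0\}$. Its \emph{boundary} $\partial\varphi(u)$ at a vertex $u$ is the sum of $\varphi(e)$ over the non-loop edges $e$ at $u$. The boundaries at all vertices sum to $0$. A \emph{flow} is a labeling whose boundary vanishes everywhere. By a theorem of Tutte~\cite{Tutte54}, a graph has a flow in this sense if and only if it has a nowhere-zero $4$-flow. Three nonzero elements of $\Gamma$ sum to $0$ exactly when they are distinct, and every permutation of the nonzero elements extends to an automorphism of $\Gamma$.

\begin{LEM}[Kempe change]\label{kempe}
Let $\varphi$ be a labeling of $J$, let $g\in\Gamma\setminus\{0\}$, and suppose that $Z=\{u:\partial\varphi(u)\notin\{0,g\}\}$ is nonempty. Then $J$ has a labeling whose boundary is obtained from $\partial\varphi$ by adding $g$ at two distinct vertices of $Z$.
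\end{LEM}

\begin{proof}
In the spanning subgraph formed by the edges not labeled $g$, the vertices of odd degree are exactly those of $Z$. So this subgraph has a path between two vertices of $Z$. Add $g$ to the labels on that path.
\end{proof}

We will often replace one side of a separation by a smaller graph. Suppose that a bridgeless graph $G$ is the union of edge-disjoint subgraphs $G_1$ and $G_2$, and put $T=V(G_1)\cap V(G_2)$. Let $R$ be a graph that shares only the vertices of $T$ with $G_1$.

\begin{LEM}\label{replace}
Suppose that $T$ lies in one component of $G_1$ and in one component of $R$, and that every edge of $R$ lies on a path of $R$ with both ends in $T$. Then $G_1\cup R$ is bridgeless.
\end{LEM}

\begin{proof}
A path of $R$ with both ends in $T$ can be closed up through $G_1$, so no edge of $R$ is a bridge. The ends of an edge $e$ of $G_1$ are joined by a path in $G-e$, and the parts of this path in $G_2$ can be rerouted through $R$.
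\end{proof}

A flow of $G_1\cup R$ restricts to labelings of $G_1$ and $R$ that have the same boundary on $T$ and boundary $0$ elsewhere. The \emph{star on} a set $T$ consists of a new vertex joined by one edge to each vertex of $T$.

The next lemma is known. Part (a) is due to Catlin~\cite{Catlin}, and both parts are used in~\cite{TT}. We include the short proofs.

\begin{LEM}\label{basic}
Let $G$ be an obstruction.
\begin{enumerate}[(a)]
\item $G$ has girth at least $5$.
\item $G$ is $3$-connected. Moreover, if $|S|=3$ and $V(G)\setminus S$ is partitioned into nonempty sets $Y_1,Y_2$ with no edge between them, then $|Y_1|=1$ or $|Y_2|=1$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) Suppose that $C$ is a cycle of length at most $4$. A flow of $G/C$ gives a labeling $\varphi$ of $G-E(C)$ with boundary $0$ outside $V(C)$. There is a map $\psi:E(C)\to\Gamma$ with $\partial\psi=\partial\varphi$ on $V(C)$. If $\psi$ omits some value $\gamma\in\Gamma$, then $\varphi$ and $\psi+\gamma$ form a flow of $G$. Hence $C$ has length $4$ and $\psi$ takes all four values. Then $\partial\varphi$ reads $\alpha,\beta,\alpha,\beta$ around $C$, where $\alpha,\beta$ are distinct and nonzero. Apply Lemma~\ref{kempe} to $G-E(C)$ with $g=\alpha+\beta$. Afterwards two consecutive vertices of $C$ have the same boundary. The corresponding map $\psi$ repeats a value and so omits one, and $G$ has a flow, a contradiction.

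(b) By (a), $G$ has at least five vertices. If $G$ were the union of two proper subgraphs with at most one common vertex, each of them would be bridgeless and would have a flow. So $G$ is $2$-connected.

Let $S$ be a smallest vertex cut, suppose that $|S|\in\{2,3\}$, and partition $V(G)\setminus S$ into nonempty sets $Y_1,Y_2$ with no edge between them. Write $G$ as an edge-disjoint union $G_1\cup G_2$ with $V(G_i)=Y_i\cup S$. Every vertex of $S$ has a neighbor in every component of $G-S$. Let $R$ be an edge joining the vertices of $S$ if $|S|=2$, and the star on $S$ if $|S|=3$. Each $G_i\cup R$ is a minor of $G$, and is bridgeless by Lemma~\ref{replace}. If $|S|=2$, or if $|Y_1|,|Y_2|\ge2$, both are proper minors and so have flows. After applying an automorphism of $\Gamma$ to one of them, the two flows agree on $R$. Their restrictions to $G_1$ and $G_2$ then form a flow of $G$, a contradiction.
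\end{proof}

\subsection{Triple separations and fans}

Let $S$ be a set of three vertices of a graph $H$. A subgraph of $H-S$ is \emph{full} if it is connected and every vertex of $S$ has a neighbor in it. A \emph{triple separation} of $H$ is a tuple $(S,U,C_1,C_2)$ such that
\begin{itemize}
\item $U$ is the vertex set of a full component of $H-S$, and $|U|\ge3$; and
\item $C_1$ and $C_2$ are disjoint full subgraphs of $H-S-U$.
\end{itemize}
We do not require $C_1$ and $C_2$ to lie in different components of $H-S$.

The first of our two lemmas says that this configuration is reducible, no matter how $v$ is attached to it. Its proof is in Section~\ref{sec:reduce}.

\begin{LEM}\label{reduce}
If $G$ is an obstruction and $v\in V(G)$, then $G-v$ has no triple separation.
\end{LEM}

The second says that the configuration is unavoidable. Its proof is in Section~\ref{sec:structure}.

\begin{LEM}\label{structure}
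Let $H$ be a subdivision of a $3$-connected nonplanar simple graph. Suppose that $H$ has girth at least $5$ and that any two vertices of degree $2$ in $H$ are at distance at least $3$. Then $H$ contains a subdivision of $P^*$ or has a triple separation.
\end{LEM}

That proof uses two classical facts. The first is that every $3$-connected nonplanar simple graph other than $K_5$ contains a subdivision of $K_{3,3}$~\cite{Hall}. For the second, let $u$ be a vertex and $Z$ a vertex set not containing $u$. A \emph{$j$-fan} from $u$ to $Z$ is a set of $j$ paths from $u$ to $Z$ that pairwise share only $u$ and meet $Z$ only in their last vertices, called the \emph{ends} of the fan.

\begin{LEM}[Perfect~\cite{Perfect}]\label{perfect}
If there are a $j$-fan and a $k$-fan from $u$ to $Z$, where $j<k$, then there is a $k$-fan from $u$ to $Z$ whose ends include the ends of the given $j$-fan.
\end{LEM}

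\section{Proofs of Theorems~\ref{main} and~\ref{equiv}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H=G-v$ and suppose that $H$ is nonplanar. By Lemma~\ref{basic}, $H$ is $2$-connected and has girth at least $5$, and $G$ has minimum degree at least $3$. So every vertex of degree $2$ in $H$ is adjacent to $v$. As $G$ has girth at least $5$, any two such vertices are at distance at least $3$ in $H$. Suppressing them gives a nonplanar graph $H_0$, which is simple because $H$ has no cycle of length at most $4$.

We claim that $H_0$ is $3$-connected. Otherwise some set $Z$ of two vertices separates $H_0$. Then $V(G)\setminus(Z\cup\{v\})$ has a partition into sets $Y_1,Y_2$ with no edge between them, each containing a vertex of $H_0$. By Lemma~\ref{basic}(b), one of these sets is a single vertex. That vertex belongs to $H_0$ but has at most two neighbors in $H$, a contradiction.

Thus Lemma~\ref{structure} applies to $H$. By Lemma~\ref{reduce}, $H$ has no triple separation, so it contains a subdivision of $P^*$.
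\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
(a)$\Rightarrow$(c). Suppose that $G$ is bridgeless, has no flow, and $G-v$ has no $P^*$ minor. Some minor $G'$ of $G$ is an obstruction. Let $v'$ be the vertex of $G'$ whose branch set contains $v$, or any vertex of $G'$ if there is none. Then $G'-v'$ is a minor of $G-v$, so it is planar by Theorem~\ref{main}. By Lemma~\ref{basic}, it is also $2$-connected.

Fix a plane drawing of $G'-v'$, and replace each of its vertices $u$ by a cycle of length $d_{G'}(u)\ge3$. Attach the edges of $G'-v'$ at $u$ to distinct vertices of this cycle, in their cyclic order. If $uv'$ is an edge, one vertex of the cycle is left with degree $2$. The resulting graph is simple, planar, subcubic, connected and bridgeless, and hence $2$-connected. It has $d_{G'}(v')\ge3$ vertices of degree $2$. By (a), it has a proper edge-coloring with colors from $\Gamma\setminus\{0\}$. Label each edge $uv'$ with the color missing at the corresponding vertex of degree $2$, and keep the colors of the edges of $G'-v'$. This labeling of $G'$ has boundary $0$ at every $u\neq v'$, and therefore also at $v'$. So $G'$ has a flow, a contradiction.

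(c)$\Rightarrow$(b). Let $H$ be a nontrivial $3$-critical graph. Like every critical graph, $H$ is $2$-connected. It does not have exactly one vertex of degree $2$, for then it would be overfull. So the graph $G$ obtained by joining a new vertex $v$ to all vertices of degree $2$ in $H$ is bridgeless. A flow of $G$ would restrict to a proper $3$-edge-coloring of $H$. Hence $G$ has no flow, and $H=G-v$ has a $P^*$ minor by (c).

(b)$\Rightarrow$(a). This is the observation of Chen and Shan. Let $H$ be a $2$-connected subcubic planar simple graph that is not $3$-edge-colorable. It has a $3$-critical subgraph, which has no $P^*$ minor because it is planar. By (b), $H$ has an overfull subgraph $F$. Then $|V(F)|$ is odd and $\sum_{u\in V(F)}(3-d_F(u))=1$, so at most one edge of $H$ leaves $V(F)$. Since $H$ is $2$-connected, $V(F)=V(H)$, and $H$ has exactly one vertex of degree $2$.
\end{proof}

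\section{Proof of Lemma~\ref{reduce}}\label{sec:reduce}

\begin{proof}
Suppose that $(S,U,C_1,C_2)$ is a triple separation of $G-v$, and let $T=S\cup\{v\}$. Let $G_1$ be the subgraph with vertex set $U\cup T$ formed by the edges with an end in $U$, and let $G_2=G-U$.

The vertex $v$ has a neighbor in $U$, since otherwise $S$ would separate $U$ from $v$, $C_1$ and $C_2$, contrary to Lemma~\ref{basic}(b). For the same reason $S$ does not separate $U\cup\{v\}$ from $C_1\cup C_2$. So $G-S$ has a path from $v$ to $C_1\cup C_2$, and a shortest one avoids $U$. We may assume that it ends in $C_1$. After adding its internal vertices to $C_1$, we may also assume that $v$ has a neighbor in $C_1$. In particular, $T$ lies in one component of $G_1$ and in one component of $G_2$.

For $i=1,2$, let $\BB_i$ be the set of all restrictions $\partial\varphi|_T$, where $\varphi$ is a labeling of $G_i$ with boundary $0$ outside $T$. Both sets are invariant under the automorphisms of $\Gamma$, and they are disjoint because $G$ has no flow. Whenever $s,t,u$ appear together below, they denote the three vertices of $S$ in some order. Consider the following \emph{types} of vectors in $\Gamma^T$, where $g,h$ range over distinct nonzero elements:
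\[
\begin{array}{c|cccc}
 & v&s&t&u\\ \hline
\mathsf E& g&g&g&g\\
\mathsf B_s& g&g&h&h\\
\mathsf Y_s& g&0&h&g+h
\end{array}
\]
Each type is a single orbit under the automorphisms of $\Gamma$. Hence $\BB_1$ and $\BB_2$ have no type in common. We call $\mathsf E$ and the three types $\mathsf B_s$ the four \emph{paired} types. Together they consist of all vectors with four nonzero entries and sum $0$. Comparing such types across a $4$-cut is a standard method for cubic graphs; see for example~\cite{CCW}.

\claim{1} $\BB_2$ contains at least two paired types.

\smallskip
The union of $G_2$ and the star on $T$ is a proper minor of $G$, obtained by contracting $U$ and deleting edges. It is bridgeless by Lemma~\ref{replace}, so it has a flow. Thus $\BB_2$ contains a vector of a paired type. Its entries lie in $\{g,h\}$ for some distinct nonzero $g,h$. Lemma~\ref{kempe}, applied with $g+h$, switches exactly two of the four entries between $g$ and $h$. This turns type $\mathsf E$ into some $\mathsf B_s$, and turns type $\mathsf B_s$ into $\mathsf E$, $\mathsf B_t$ or $\mathsf B_u$.

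\claim{2} $\BB_2$ contains $\mathsf Y_s$ for every $s\in S$.

\smallskip
Let $R$ be the star on $\{v,t,u\}$. Then $G_2\cup R$ is a proper minor of $G$. The edges of $R$ lie on cycles through $C_1$. Let $e$ be an edge of $G_2$. There are two edge-disjoint paths from $s$ to $t$ in $G_2$, one through $C_1$ and one through $C_2$. So $T$ lies in one component of $(G_2-e)\cup R$, and a path in $G-e$ between the ends of $e$ can be rerouted to avoid $U$. Hence $G_2\cup R$ is bridgeless. Its flow gives a vector of type $\mathsf Y_s$.

\claim{3} $\BB_1$ contains at least two of the three types $\mathsf B_s$.

\smallskip
Fix $s\in S$, and let $R$ consist of an edge $vs$ and the star on $S$. Using $C_1$ for the edge and $C_2$ for the star, we see that $G_1\cup R$ is a proper minor of $G$. It is bridgeless by Lemma~\ref{replace}. In a flow of it, let $g$ be the label of $vs$, and let $\alpha_s,\alpha_t,\alpha_u$ be the three distinct labels on the star. Then $\BB_1$ contains the vector with entries $g,\ g+\alpha_s,\ \alpha_t,\ \alpha_u$ at $v,s,t,u$. Its type is $\mathsf Y_s$, $\mathsf B_t$ or $\mathsf B_u$ according as $g$ equals $\alpha_s$, $\alpha_t$ or $\alpha_u$. The first is excluded by Claim 2. So for every $s\in S$, the set $\BB_1$ contains $\mathsf B_t$ or $\mathsf B_u$, and the claim follows.

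\medskip
Name the vertices of $S$ so that $\BB_1$ contains $\mathsf B_t$ and $\mathsf B_u$. Let $G'$ be obtained from $G_1$ by adding the edges $vs$ and $tu$. Using $C_1$ for $vs$ and $C_2$ for $tu$, we see that $G'$ is a proper minor of $G$.

Suppose that $G'$ has a bridge $e$. The two new edges lie on cycles through $U$, so $e\in E(G_1)$. Since $e$ is not a bridge of $G$, one component of $G'-e$ contains $v$ and $s$, and the other contains $t$ and $u$. Let $U'$ and $U''$ be the parts of $U$ in these two components, respectively. Both are nonempty, because each vertex of $T$ has a neighbor in $U$. As $U$ induces a connected graph, $e=u'u''$ for some $u'\in U'$ and $u''\in U''$. Now $\{v,s,u''\}$ separates $U'$ from $t$ and $u$ in $G$, so $|U'|=1$ by Lemma~\ref{basic}(b). Likewise $|U''|=1$. This contradicts $|U|\ge3$.

Therefore $G'$ has a flow, and $\BB_1$ contains $\mathsf E$ or $\mathsf B_s$. Thus $\BB_1$ contains three of the four paired types. By Claim 1, one of them is also contained in $\BB_2$, a contradiction.
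\end{proof}

\section{Proof of Lemma~\ref{structure}}\label{sec:structure}

\begin{proof}
Suppose that $H$ has neither a subdivision of $P^*$ nor a triple separation. Call a vertex \emph{major} if its degree in $H$ is at least $3$, and \emph{minor} otherwise. By hypothesis, no two minor vertices are adjacent or have a common neighbor.

Let $H_0$ be the $3$-connected graph of which $H$ is a subdivision. A triangle of $H_0$ would have at most one subdivided edge, subdivided only once, and would give a cycle of length at most $4$ in $H$. Hence $H_0\ne K_5$, and $H$ contains a subdivision of $K_{3,3}$. Since $H_0$ is $3$-connected, there is a $3$-fan in $H$ from any major vertex $u$ to any set that avoids $u$ and contains three major vertices.

In a subdivision of a graph, call a branch path \emph{short} if it is a single edge, and \emph{long} otherwise. A \emph{hub} of a subdivision of $K_{3,3}$ is a branch vertex whose three branch paths are short.

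\claim{1} Every subdivision $K$ of $K_{3,3}$ in $H$ has a hub. If $c$ is a hub, then each of the other two branch vertices on the side of $c$ is an end of at most one short path.

\smallskip
The long paths do not contain a perfect matching of $K_{3,3}$, since otherwise $K$ is a subdivision of $P^*$. By K\H{o}nig's theorem, two branch vertices meet all long paths. If they were on opposite sides, the other four branch vertices would span a $4$-cycle of $H$. So they are on the same side, and the third vertex of that side is a hub. The second assertion holds because $H$ has no $4$-cycle.

\medskip
Let $V_8$ be the graph consisting of a cycle $v_0v_1\cdots v_7v_0$ and the four \emph{rungs} $v_iv_{i+4}$, with indices modulo $8$. It is obtained from $K_{3,3}$ by subdividing two disjoint edges and joining the two new vertices.

\claim{2} $H$ contains no subdivision of $V_8$.

\smallskip
Suppose it does. Deleting the path that represents the rung $v_{i+2}v_{i+6}$ leaves a subdivision of $K_{3,3}$. In it, every branch vertex other than $v_i$ and $v_{i+4}$ is an end of a long path, passing through $v_{i+2}$ or $v_{i+6}$. By Claim 1, for every $i$ at least one of $v_i,v_{i+4}$ is \emph{tight}, meaning that its three branch paths are short. In particular all rungs are short. If $v_i$ and $v_{i+5}$ were both tight, then $v_iv_{i+1}v_{i+5}v_{i+4}v_i$ would be a $4$-cycle of $H$. So whenever $v_i$ is tight, $v_{i+1}$ is tight. Then all eight vertices are tight, which again gives a $4$-cycle.

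\medskip
For a set $S$ of three vertices, an \emph{$S$-tripod} $A$ is the union of a $3$-fan from a vertex outside $S$, the \emph{center}, to $S$. Its three paths are its \emph{legs}. We write $A^\circ=V(A)\setminus S$, and call the vertices of $A^\circ$ other than the center \emph{inner}.

A \emph{frame} is a triple $(c,A,B)$ in which $A$ and $B$ are $S$-tripods, where $S$ consists of three neighbors of $c$, and $A^\circ$, $B^\circ$, $\{c\}$ are pairwise disjoint. Together with the edges from $c$ to $S$, the tripods form a subdivision of $K_{3,3}$ with hub $c$. Conversely, every such subdivision gives a frame. By Claim 1, each of $A$ and $B$ has at most one short leg. The frame is \emph{good} if $c$ is the only hub, that is, if no vertex of $S$ is the end of a short leg in both $A$ and $B$. The \emph{region} of the frame is the vertex set of the component of $H-V(B)-c$ that contains $A^\circ$.

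Choose a frame $(c,A,B)$ that is good, if there is a good frame, and subject to this has the smallest region. Denote its region by $U$. Write $S=\{x,y,z\}$, let $a$ and $b$ be the centers of $A$ and $B$, and put $X=B^\circ\cup\{c\}$.

Let $A'$ be any $S$-tripod with $A'^\circ\subseteq U$. Then $(c,A',B)$ is a frame with region $U$. We call $A'$ \emph{admissible} if this frame is good or $H$ has no good frame at all. Thus $A$ is admissible. An \emph{exit} of $A'$ is a path from $A'^\circ$ to $X$ whose internal vertices lie in $U\setminus V(A')$.

\claim{3} No exit of an admissible tripod starts at an inner vertex.

\smallskip
Let $A'$ be admissible with center $a'$, and let $K$ be the subdivision of $K_{3,3}$ given by $(c,A',B)$. Suppose that $Q$ is an exit from an inner vertex $q$ to $r\in X$. By symmetry, $q$ lies on the leg of $A'$ that ends at $x$.

\case{1} $r$ is an inner vertex of the leg of $B$ that ends at $y$ or at $z$.

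Then $K\cup Q$ is a subdivision of $V_8$, contrary to Claim 2.

\case{2} $Q$ is the single edge $qc$.

Transfer the subpath of $A'$ between $q$ and $x$ to $B$. This gives a frame with hub $c$ and with $\{q,y,z\}$ in place of $S$. Its region is contained in $U\setminus\{q\}$. The legs ending at $y$ and $z$ are unchanged, and the leg from $b$ to $q$ is long. So the new frame is good if $(c,A',B)$ is. This contradicts the choice of $(c,A,B)$.

\case{3} Either $r=c$ and $Q$ has at least two edges, or $r$ lies on the leg of $B$ that ends at $x$ (possibly $r=b$).

Form $K'$ from $K\cup Q$ as follows. If $r=c$, delete the edge $cx$. Otherwise delete the edges and internal vertices of the subpath of $B$ between $x$ and $r$. In both cases $K'$ is a subdivision of $K_{3,3}$ with sides $\{a',b,c\}$ and $\{q,y,z\}$. Its branch path from $c$ to $q$ is long, and its branch paths at $y$ and $z$ are those of $K$. So neither $c$ nor $q$ is a hub of $K'$. Neither is $a'$ or $b$, since each has a long path to $y$ or to $z$. By Claim 1, exactly one of $y,z$ is a hub of $K'$, and it is the only hub. Therefore $H$ has a good frame. But the same vertex is a hub of $K$, so $(c,A',B)$ is not good. This contradicts the admissibility of $A'$ and proves Claim 3.

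\medskip
Since $A$ has two long legs, $|U|\ge3$. If no vertex of $U$ had a neighbor in $X$, then $S$, $U$, the vertex $c$ and the tree $B-S$ would form a triple separation. So $A$ has an exit $Q$, and $Q$ starts at $a$ by Claim 3.

Let $U_1$ be the set of vertices in those components of $H[U]-a$ that contain an inner vertex of $A$. By Claim 3, no vertex of $U_1$ has a neighbor in $X$. Consequently,
\begin{equation}\label{nbrs}
\text{every neighbor of a vertex of $U_1$ lies in $U_1\cup\{a,x,y,z\}$,}
\end{equation}
and $Q$ is disjoint from $U_1$. The set $U_1$ contains a major vertex, because the neighbors of $a$ on two long legs cannot both be minor.

\claim{4} Every major vertex $u\in U_1$ is the center of an $S$-tripod $A_u$ with $A_u^\circ\subseteq U$ that is not admissible.

\smallskip
By Claim 3, it suffices to find such a tripod with an exit starting at an inner vertex. The fans used below go from $u$ to sets containing $a,x,y,z$. By~\eqref{nbrs}, they lie within $U_1\cup\{a,x,y,z\}$, and so they meet $Q$ at most in $a$.

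First suppose that $u$ is an inner vertex of an $S$-tripod $A'$ with center $a$ whose inner vertices all lie in $U_1$. Say that $u$ is on the leg $L$ ending at $x$, and let $Z$ be $V(A')$ with the internal vertices of $L$ removed. The two parts of $L$ form a $2$-fan from $u$ to $Z$. By Lemma~\ref{perfect}, there is a $3$-fan from $u$ to $Z$ with ends $a$, $x$ and some $r$. Say that $r$ is on the leg ending at $y$. Extend the fan along $A'$ from $r$ to $y$ and from $a$ to $z$. The result is an $S$-tripod $A_u$ with center $u$ in which $a$ is an inner vertex, and $Q$ is the required exit.

This covers the case $u\in V(A)$, so assume $u\notin V(A)$. By the definition of $U_1$, there is a $1$-fan from $u$ to $V(A)$ whose end $p$ is an inner vertex of $A$. By Lemma~\ref{perfect}, there is a $3$-fan from $u$ to $V(A)$ with $p$ among its ends. If all three ends lie on one leg, reroute that leg through $u$, using the fan paths to the two outermost ends, and apply the previous paragraph.

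Otherwise $A$ contains three disjoint paths from the ends of the fan to $S$. Indeed, on each leg that contains an end other than $a$, follow the leg to $S$ from the end nearest to $S$. At most one end remains. If there is one, then some leg is unused, and we route this end through $a$ along that leg. These paths extend the fan to an $S$-tripod $A_u$ with center $u$. If $a\in V(A_u)$, then $a$ is an inner vertex and $Q$ is the required exit. If not, the three ends lie on different legs of $A$. Then the subpath of $A$ from $p$ to $a$, followed by $Q$, is an exit of $A_u$ starting at its inner vertex $p$. This proves Claim 4.

\medskip
Since $U_1$ contains a major vertex, Claim 4 gives a tripod that is not admissible. Hence $H$ has a good frame, so $(c,A,B)$ is good, while none of the frames $(c,A_u,B)$ is good. In particular $B$ has a short leg. It has only one, and we name the vertices of $S$ so that this leg ends at $y$. Then the leg of $A$ ending at $y$ is long, and \emph{every major vertex of $U_1$ is adjacent to $y$}.

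Let $u\in U_1$ be major. It is not adjacent to $x$ or $z$, as that would give a $4$-cycle through $y$ and $c$. It is not adjacent to another major vertex of $U_1$, as that would give a triangle through $y$. It has at most one minor neighbor. By~\eqref{nbrs}, the neighbors of $u$ are therefore exactly $y$, $a$ and one minor vertex $w\in U_1$. Two such vertices $u$ would form a $4$-cycle with $a$ and $y$, so $u$ is the only major vertex of $U_1$. The second neighbor of $w$ is major. It is neither $a$ nor $y$, since $H$ has no triangle. So it is $x$ or $z$, and by symmetry we may assume that it is $z$.

Finally, consider the three neighbors of $a$ in $A$. At most one of them lies in $S$, at most one is minor, and any other is $u$. So they are a vertex of $S$, the vertex $u$, and a minor vertex $w'\in U_1$, which is different from $w$. The vertex of $S$ is not $y$, because that leg is long. It is not $z$, because $auwza$ would be a $4$-cycle. So $a$ is adjacent to $x$. The second neighbor of $w'$ is major, so by~\eqref{nbrs} it is one of $u,x,y,z$. The choices $u$ and $x$ give a triangle through $a$. The choice $y$ gives the $4$-cycle $aw'yua$. The choice $z$ makes $z$ a common neighbor of the minor vertices $w$ and $w'$. This contradiction completes the proof.
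\end{proof}

\end{document}
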